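\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ld}{\lambda}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

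\title{On $L^2$ extension and inversion of adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$L^2$ extension; inversion of adjunction; Ohsawa measure; different; purely log terminal}

\begin{abstract}
Kim and Seo answered a question of Koll\'ar by deducing the inversion of adjunction on a complex manifold from $L^2$ extension and a comparison of analytic and algebraic adjoint ideals. We give a short proof without adjoint ideals. It extends the constant function $1$ from a smooth hypersurface of a Stein manifold, using a flat metric, and it works unchanged on every normal ambient space. We also give short proofs of their criterion for local integrability of the Ohsawa measure and of their negative result on $L^2$ extension.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega \subset \CC^n$ be a bounded pseudoconvex domain, $H$ a hyperplane and $\vp$ a psh (plurisubharmonic) function on $\Omega$. By the theorem of Ohsawa and Takegoshi \cite{OT}, a holomorphic function on $\Omega\cap H$ that is square integrable against $e^{-\vp}$ has a holomorphic extension to $\Omega$ with the same property. An extension of the constant function $1$ does not vanish near $H$. Thus integrability of $e^{-\vp}$ along $H$ implies its local integrability on a neighborhood of $H$, cf.\ \cite[Cor.~7.2.1]{Ko97}, \cite{DK01}.

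Birational geometry has a counterpart of this fact for singular hypersurfaces in singular spaces. Let $X$ be a normal complex variety, algebraic or analytic, of dimension $n\ge2$. Let $Y \subset X$ be a reduced divisor with normalization $Y^\nu$. Let $B$ be a $\QQ$-divisor having no component in common with $Y$, such that $K_X+Y+B$ is $\QQ$-Cartier. The different $\Diff B$ and the notions klt and plt are recalled in \S 2.

\begin{theorem}[Inversion of adjunction, \cite{S92}, {\cite[\S 17]{Ko92}}]\label{inv}
For effective $B$, the following are equivalent:
\begin{enumerate}
\item $(Y^\nu, \Diff B)$ is klt;
\item $(X, Y+B)$ is plt near $Y$.
\end{enumerate}
\end{theorem}

The implication (2)$\Rightarrow$(1) is elementary. The algebraic proof of the converse rests on the connectedness lemma, and hence on Kawamata--Viehweg vanishing. Koll\'ar asked the following, see \cite[Question B]{KS}.

\medskip
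\noindent\textbf{Question A.} \emph{Can Theorem~\ref{inv} be proved in the same direct way, by $L^2$ extension of a function from $Y$ to $X$?}
\medskip

Kim and Seo \cite[Thm.~1.6]{KS} showed that it can when $X$ is smooth. The purpose of this paper is to simplify their proof. We also reprove the other main results of \cite{KS}.

\subsection{Inversion of adjunction}

Let $\sigma$ be a local generator of $\OO_X(m(K_X+Y+B))$, viewed as a meromorphic $m$-canonical form, and let $\abs{\sigma}^{2/m}$ be the associated measure. Our main result is the following.

\begin{theorem}\label{main}
Question A has a positive answer for every normal $X$. More precisely, let $B$ be effective and $(Y^\nu,\Diff B)$ klt. Then each point of $Y$ has a neighborhood $U$ on which $L^2$ extension yields a holomorphic function $F$ with $F|_{Y\cap U}=1$ and
\begin{equation}\label{est}
\int_U \frac{\abs{F}^2}{\abs{g}^{2\ep}\,(\log\abs{s})^2}\,\abs{\sigma}^{2/m}<\infty .
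\end{equation}
Here $\ep>0$, and $s, g$ are nonzero holomorphic functions vanishing on $Y$ and on $X_{\sing}\cup Y_{\sing}\cup\Supp B$ respectively. The pair $(X,Y+B)$ is plt on the set $\{\abs{F}>1/2\}$.
\end{theorem}

The point of the proof is the factor $\abs{g}^{-2\ep}$. Without it, \eqref{est} gives at once that the discrepancies near $Y$ are $\ge -1$, and the difficulty is to exclude equality. In \cite[\S 4]{KS} this is done by extending Guenancia's comparison of analytic and algebraic adjoint ideals \cite{G12} to singular $Y$, which involves following exponents through a sequence of blow-ups. We insert $\abs{g}^{-2\ep}$ \emph{before} extending. This is allowed because klt is an open condition. Every divisor centered in $\{g=0\}$ then has discrepancy $\ge -1+\ep$, and outside $\{g=0\}$ the pair is a manifold with a smooth hypersurface.

The same $g$ also disposes of the singularities. We extend only on $\{g\neq 0\}$, so the classical theorem for a smooth hypersurface and a smooth metric suffices. The pole of the weight then makes the extension holomorphic across $\{g=0\}$. No resolution of $X$ enters this argument.

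\subsection{Local integrability of the Ohsawa measure}

Now let $X$ be a manifold. Let $\psi$ be a function that is locally $\log\abs{s}^2$ plus a smooth function, where $s$ is an equation of $Y$. Let $dV[\psi]$ be its Ohsawa measure (Definition~\ref{ohs}). Similarly, let $\vp_B$ be locally $\frac1m\log\abs{b}^2$ plus a smooth function, where $b$ is a meromorphic equation of $mB$. We call a measure locally integrable if compact sets have finite mass.

\begin{theorem}[{\cite[Thm.~1.2]{KS}}]\label{measure}
For $B$ not necessarily effective, local integrability of $e^{-\vp_B}dV[\psi]$ on $Y$ is equivalent to $(Y^\nu,\Diff B)$ being klt.
\end{theorem}

\begin{cor}[{\cite[Cor.~1.3]{KS}}]\label{canon}
Local integrability of $dV[\psi]$ is equivalent to $Y$ being normal with canonical singularities.
\end{cor}

Both sides of Theorem~\ref{measure} are statements about one pluricanonical form, the residue of $\sigma$. The Ohsawa measure therefore has to be computed only at smooth points of $Y$.

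\subsection{A negative result on $L^2$ extension}

Let $X$ be a Stein manifold and $\vp$ a psh weight. Under suitable curvature conditions, Demailly's theorem \cite[Thm.~2.8]{D15} (see \cite[Thm.~1.1]{KS}) extends each holomorphic $u$ on $Y_{\reg}$ with $\int\abs{u}^2e^{-\vp}dV[\psi]<\infty$ to a holomorphic $F$ on $X$. Its estimate implies that
\begin{equation}\label{poincare}
\frac{\abs{F}^2e^{-\vp}}{\abs{s}^2(\log\abs{s})^2}\quad\text{is integrable near each point of } Y .
\end{equation}
Generalizing a result of Guan and Li \cite{GL18}, Kim and Seo showed that the measure cannot be improved in the following sense.

\begin{theorem}[{\cite[Thm.~1.8]{KS}}]\label{neg}
If $(Y^\nu,\Diff 0)$ is not klt, this extension statement becomes false when $dV[\psi]$ is replaced by any locally integrable measure on $Y$.
\end{theorem}

We obtain this from the divergence of one double integral, again without adjoint ideals.

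\begin{remark}\label{credit}
The plan of extending $1$ with a logarithmic weight, and the normality argument for Corollary~\ref{canon}, are taken from \cite{KS}. In \cite{G12} and \cite{KS} the weight is perturbed along $B$. Our perturbation also covers the singular loci, and is an analytic form of the familiar device of adding a small divisor through a log canonical center. Removing a hypersurface before applying $L^2$ estimates is standard, cf.\ \cite{D82}, \cite{K10}. Darvas and Zhang \cite{DZ26} use $L^2$ extension together with normality on klt pairs, to prove Demailly--Koll\'ar continuity. They extend from smooth level sets of a function vanishing on the singular locus and the boundary.

For smooth $X$, Chan \cite[Thm.~6.2.7]{C21} proves the inversion of adjunction by residue exact sequences of adjoint ideals. Li \cite{Li21}, \cite{Li20} has closely related results, also based on adjoint ideals. To our knowledge, an answer to Question A for singular $X$ by such ideals is announced in \cite{LiK}. We have not been able to consult that text, and we claim no priority for the singular case.
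\end{remark}

Section 2 describes singularities of pairs in terms of pluricanonical forms. Section 3 computes the Ohsawa measure and states the extension theorem that we use. The proofs are in Section 4. That of Theorem~\ref{main} needs only Lemmas~\ref{finite} and \ref{meet} and Corollary~\ref{flat}.

\section{Singularities of pairs}

We work locally in the analytic topology, where log resolutions exist \cite{W09}. For algebraic pairs the notions below agree with the algebraic ones, since both are read off from one log resolution. The Lebesgue measure of $\CC^d$ is denoted by $d\ld_d$.

Let $V$ be a normal complex space of pure dimension $d$, and $\Delta$ a $\QQ$-divisor with $m(K_V+\Delta)$ Cartier. A local generator of $\OO_V(m(K_V+\Delta))$ is a meromorphic $m$-canonical form $\tau$ with $\dv\tau=-m\Delta$. If $\tau=h\,(dz_1\wedge\dots\wedge dz_d)^{\otimes m}$ in a chart, we put
\[
\abs{\tau}^{2/m}:=\abs{h}^{2/m}d\ld_d .
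\]
This defines a measure on $V_{\reg}$, which we extend by zero to $V$.

Let $f:V'\to V$ be proper and bimeromorphic with $V'$ normal. The \emph{discrepancy} of a prime divisor $E\subset V'$ is
\[
a(E):=\tfrac1m\ord_E f^*\tau .
\]
The pair $(V,\Delta)$ is \emph{klt} if $a(E)>-1$ for all such $E$, and \emph{plt} if this holds for all exceptional $E$. A manifold with a smooth hypersurface is a plt pair: its exceptional discrepancies are $\ge0$ \cite[Cor.~2.31]{KM98}.

The following lemma is standard, cf.\ \cite[\S 6]{EGZ}.

\begin{lemma}\label{finite}
Let $\dv \tau=-m\Delta$ on $V$.
\begin{enumerate}
\item The pair $(V,\Delta)$ is klt if and only if $\abs{\tau}^{2/m}$ is locally integrable.
\item Suppose that it is klt. If $K\subset V$ is compact and $g\in\OO(V)$ does not vanish identically on any component, then $\int_K\abs{g}^{-2\ep}\abs{\tau}^{2/m}<\infty$ for some $\ep>0$.
\end{enumerate}
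\end{lemma}

\begin{proof}
Near a general point of $E=\{w=0\}$, the measure $\abs{f^*\tau}^{2/m}$ is comparable to $\abs{w}^{2a(E)}d\ld_d$. So local integrability forces $a(E)>-1$.

Conversely, let the pair be klt, and let $f$ be a log resolution of $\Supp\Delta\cup\{g=0\}$ over a neighborhood of $K$. Finitely many polydiscs cover $f^{-1}(K)$, on each of which the pullback of $\abs{g}^{-2\ep}\abs{\tau}^{2/m}$ is comparable to $\prod_i\abs{w_i}^{2(a_i-\ep c_i)}d\ld_d$ with all $a_i>-1$. This is integrable for small $\ep$, which proves (2). The case $g=1$ completes (1).
\end{proof}

We return to $(X,Y+B)$ and its local generator $\sigma$. At a general point of $Y$, both $X$ and $Y$ are smooth and $B$ is absent. In coordinates with $Y=\{z_1=0\}$, write
\[
\sigma=h\Big(\frac{dz_1}{z_1}\wedge dz_2\wedge\dots\wedge dz_n\Big)^{\otimes m},\qquad
\Res\sigma:=h|_Y\,(dz_2\wedge\dots\wedge dz_n)^{\otimes m}.
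\]
The residue is a meromorphic $m$-canonical form on $Y^\nu$, and the \emph{different} is defined by $\dv(\Res\sigma)=-m\Diff B$, see \cite[\S 4.1]{Ko13}. The map $Y^\nu\to Y$ is proper, and is an isomorphism over $Y_{\reg}$. Hence Lemma~\ref{finite} gives
\begin{equation}\label{crit}
(Y^\nu,\Diff B)\text{ is klt}\iff \abs{\Res\sigma}^{2/m}\text{ is locally integrable on }Y .
\end{equation}

The next lemma contains the elementary implication of Theorem~\ref{inv}.

\begin{lemma}\label{meet}
Suppose that $(Y^\nu,\Diff B)$ is not klt. Then, on some log resolution $f$ of $(X,Y+B)$ over an open subset of $X$, an exceptional divisor $E$ with $a(E)\le-1$ meets the strict transform $Y'$ of $Y$.
\end{lemma}

\begin{proof}
By \eqref{crit}, $\abs{\Res\sigma}^{2/m}$ has infinite mass near some point of $Y$. Over a neighborhood of this point, take a log resolution $f$ with $Y'$ smooth. Write $\frac1m\dv f^*\sigma=-Y'+\sum a_iE_i$.

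The pullback of $\Res\sigma$ to $Y'$ is the residue of $f^*\sigma$, as $f$ is an isomorphism at general points of $Y'$. Its divisor is thus the simple normal crossing divisor $m\sum a_iE_i|_{Y'}$. Since the mass is infinite and $f$ is proper, some $E_i$ with $a_i\le-1$ meets $Y'$. Blow up a component of $E_i\cap Y'$. The new exceptional divisor has discrepancy $1+(-1)+a_i=a_i$ and meets the strict transform of $Y'$.
\end{proof}

\section{Ohsawa measure}

\subsection{The measure as a residue}

Let $X$ be a manifold with a smooth positive volume form $dV_X$, and let $\psi$ be as in \S 1.2.

\begin{definition}[\cite{O01}, \cite{D15}]\label{ohs}
The \emph{Ohsawa measure} $dV[\psi]$ is the measure on $Y$ that gives no mass to $Y_{\sing}$ and satisfies
\begin{equation}\label{lim}
\int_Y\chi\,dV[\psi]=\lim_{t\to-\infty}\int_{\{t<\psi<t+1\}}\chi\, e^{-\psi}dV_X
\end{equation}
for all continuous $\chi$ with compact support in $X\setminus Y_{\sing}$.
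\end{definition}

The following formula is known, cf.\ \cite{D15}. We include its short proof.

\begin{prop}\label{residue}
The Ohsawa measure exists. On a chart with $dz=dz_1\wedge\dots\wedge dz_n$, $dV_X=\rho\,d\ld_n$ and $\psi=\log\abs{s}^2+\alpha$, it is given by
\[
dV[\psi]=\pi\rho\, e^{-\alpha}\abs{\Res (dz/s)}^2 .
\]
\end{prop}

\begin{proof}
The right side does not depend on the coordinates or on the equation $s$, so it defines a measure on $Y_{\reg}$. By a partition of unity, it suffices to check \eqref{lim} for $\chi$ supported in a chart where $s=z_1$. Put $z'=(z_2,\dots,z_n)$ and $z_1=e^{t/2}w$. The integral on the right of \eqref{lim} becomes
\[
\int \mathbf{1}_{\{0<\log\abs{w}^2+\alpha<1\}}\;\chi\rho\, e^{-\alpha}\,\frac{d\ld_1(w)}{\abs{w}^2}\,d\ld_{n-1}(z'),
\]
with $\chi,\rho,\alpha$ evaluated at $(e^{t/2}w,z')$. Since $\alpha$ is bounded on $\Supp\chi$, the variable $w$ stays in a fixed compact annulus. For every real $c$, the integral of $\abs{w}^{-2}$ over $\{0<\log\abs{w}^2+c<1\}$ equals $\pi$. By dominated convergence, the limit is $\pi\int(\chi\rho e^{-\alpha})(0,z')\,d\ld_{n-1}(z')$.
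\end{proof}

\subsection{$L^2$ extension}

We use only the following classical form of the Ohsawa--Takegoshi--Manivel theorem. It is \cite[Thm.~4.1]{D00} for one defining function and for sections.

\begin{theorem}\label{extn}
Let $M$ be a Stein manifold with a K\"ahler metric, and $L$ a line bundle with a smooth hermitian metric of semipositive curvature. Let $s\in\OO(M)$ satisfy $\abs{s}\le e^{-1}$ on $M$ and $ds\ne0$ at every point of $S=\{s=0\}$. Then every holomorphic section $u$ of $(K_M+L)|_S$ with $\int_S\abs{u}^2\abs{ds}^{-2}dV_S<\infty$ extends to a holomorphic section $F$ of $K_M+L$ with
\[
\int_M\frac{\abs{F}^2}{\abs{s}^2(\log\abs{s})^2}\,dV_M<\infty .
\]
\end{theorem}

\begin{cor}\label{flat}
Let $M,s,S$ be as above. Let $\sigma$ be a meromorphic $m$-canonical form on $M$ with $\dv\sigma=-mS$, let $g\in\OO(M)$ have no zeros, and let $\ep>0$. If $u\in\OO(S)$ satisfies $\int_S\abs{u}^2\abs{g}^{-2\ep}\abs{\Res\sigma}^{2/m}<\infty$, then $u$ extends to $F\in\OO(M)$ with
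\[
\int_M\frac{\abs{F}^2}{\abs{g}^{2\ep}(\log\abs{s})^2}\,\abs{\sigma}^{2/m}<\infty .
\]
\end{cor}

\begin{proof}
In a chart, $s^m\sigma=h\,(dz)^{\otimes m}$ with $h$ holomorphic and nowhere zero. The volume form $\abs{g}^{-2\ep}\abs{s^m\sigma}^{2/m}$ is a smooth hermitian metric on $L:=-K_M$. It is flat, because $\log(\abs{g}^{-2\ep}\abs{h}^{2/m})$ is pluriharmonic.

Sections of $K_M+L$ are functions. Up to dimensional constants, their norms are
\[
\abs{F}^2\abs{g}^{-2\ep}\abs{s^m\sigma}^{2/m}\ \text{ on } M,\qquad
\abs{u}^2\abs{g}^{-2\ep}\abs{\Res\sigma}^{2/m}\ \text{ on } S .
\]
The second expression includes the factor $\abs{ds}^{-2}dV_S$, as one sees in coordinates with $z_1=s$. Now apply Theorem~\ref{extn}.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[\textbf{Proof of Theorems~\ref{inv} and \ref{main}}]
If $(X,Y+B)$ is plt near $Y$, then $(Y^\nu,\Diff B)$ is klt by Lemma~\ref{meet}. Conversely, assume that $(Y^\nu,\Diff B)$ is klt and $B\ge0$. Fix $p\in Y$, and replace $X$ by a connected Stein neighborhood of $p$ on which $\sigma$ is defined.

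\medskip
\noindent\textbf{Step 1: the weight.}
On each irreducible component of $Y$, choose a point $y_j\notin\Supp B$ at which $X$ and $Y$ are smooth. These points form a closed discrete set. Cartan's Theorem B gives $s\in\OO(X)$ vanishing on $Y$ with $ds(y_j)\neq0$ for all $j$. Then $\dv s=Y+D$, where $D\ge0$ contains no $y_j$. (For smooth $X$, simply take an equation of $Y$.) It also gives $g\in\OO(X)$ with
\[
g=0\ \text{ on }\ X_{\sing}\cup Y_{\sing}\cup\Supp(B+D),\qquad g(y_j)=1\ \text{ for all } j.
\]
Let $U\Subset X$ be a connected Stein neighborhood of $p$, and scale $s$ so that $\abs{s}\le e^{-1}$ on $U$. Lemma~\ref{finite}\,(2), applied on $Y^\nu$, gives $\ep>0$ such that
\begin{equation}\label{input}
\int_{Y\cap U}\abs{g}^{-2\ep}\abs{\Res\sigma}^{2/m}<\infty .
\end{equation}

Put $d\mu:=\abs{g}^{-2\ep}(\log\abs{s})^{-2}\abs{\sigma}^{2/m}$. Let $E$ be a prime divisor on a model $f$ over an open subset of $U$, with equation $w$ at a general point. There each of $f^*\sigma$, $g\circ f$, $s\circ f$ is a power of $w$ times a unit. So near that point, for some $c>0$,
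\begin{equation}\label{lower}
f^*d\mu\ \ge\ c\,\frac{\abs{w}^{2(a(E)-\ep\ord_Eg)}}{(\log\abs{w})^2}\,d\ld_n .
\end{equation}

\noindent\textbf{Step 2: the extension.}
The set $M:=U\setminus\{g=0\}$ is a Stein manifold. On it, $S:=Y\cap M$ is smooth, $\dv s=S$ and $\dv\sigma=-mS$. Let $u$ be a bounded holomorphic function on $Y_{\reg}\cap U$. By \eqref{input} and Corollary~\ref{flat}, there is $F\in\OO(M)$ with $F=u$ on $S$ and $\int_M\abs{F}^2d\mu<\infty$.

Let $E$ be a component of $\{g=0\}$ in $U$. It is not a component of $Y$, so $a(E)=-\mult_EB\le0$, while $\ord_Eg\ge1$. By \eqref{lower}, the density of $d\mu$ is bounded below by a positive constant near a general point of $E$. Hence $F$ is square integrable there, and extends holomorphically across $E$ at such points. The remaining points of $\{g=0\}$ lie in an analytic set of codimension $\ge2$. As $X$ is normal, $F$ extends to $U$. Since $S$ is dense in $Y\cap U$, we have $F=u$ on $Y_{\reg}\cap U$.

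\medskip
\noindent\textbf{Step 3: the discrepancies.}
Take $u=1$. Then $F$ satisfies \eqref{est}, so the neighborhood $W:=\{\abs{F}>1/2\}$ of $Y\cap U$ has $\mu(W)<\infty$. Let $E$ be an exceptional divisor over $W$.

If $\ord_Eg=0$, the center of $E$ meets $M$. There the pair is a manifold with a smooth hypersurface, so $a(E)\ge0$. If $\ord_Eg\ge1$, we use that the right side of \eqref{lower} is integrable. This requires $a(E)-\ep\ord_Eg\ge-1$, so $a(E)\ge-1+\ep$. Thus $(X,Y+B)$ is plt on $W$.
\end{proof}

\begin{remark}
The hypothesis $B\ge0$ is used to remove the possible poles of $F$ in Step 2. Koll\'ar's example in \cite[\S 2]{KS} shows how this fails otherwise. There $X=\CC^2$, $Y=\{x=0\}$ and $B=2\dv(x-y)-2\dv(x+y)$. The different is zero, but the pair is not plt. In this case $1$ has the meromorphic extension $F=(x-y)^2/(x+y)^2$, which satisfies \eqref{est} with $s=x$, $g=x^2-y^2$ and small $\ep$.
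\end{remark}

\begin{proof}[\textbf{Proof of Theorem~\ref{measure}}]
On a chart of $X$, take $\sigma=b^{-1}(dz/s)^{\otimes m}$. By Proposition~\ref{residue}, $e^{-\vp_B}dV[\psi]$ is $\abs{\Res\sigma}^{2/m}$ times a function that is continuous and positive on the whole chart, including $Y_{\sing}$. The theorem is therefore \eqref{crit}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{canon}}]
Suppose that $dV[\psi]$ is locally integrable. Then $(Y^\nu,\Diff0)$ is klt by Theorem~\ref{measure}. Step 2 above applies to arbitrarily small neighborhoods of any $p\in Y$. It shows that every weakly holomorphic germ on $Y$ is holomorphic, so $Y$ is normal.

It remains to compare the two conditions for normal $Y$. The form $\Res(dz/s)$ has no zeros or poles on $Y_{\reg}$. Hence $\Diff0=0$, and the discrepancies of $(Y,0)$ are integers. So $(Y,0)$ is klt exactly when they are all $\ge0$, that is, when $Y$ is canonical. Theorem~\ref{measure} concludes the proof.
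\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{neg}}]
Take $f$, $E$ and $Y'$ from Lemma~\ref{meet}, with $B=0$ and $\sigma=dz/s$. Let $q$ be a general point of $E\cap Y'$, and choose coordinates at $q$ with $Y'=\{w_1=0\}$ and $E=\{w_2=0\}$. Up to units, $s\circ f=w_1w_2^k$ with $k\ge0$, and $f^*\sigma=w_1^{-1}w_2^{a(E)}dw$ with $a(E)\le-1$. Hence near $q$, for some $c>0$,
\[
f^*\!\left(\frac{d\ld_n}{\abs{s}^2(\log\abs{s})^2}\right)\ \ge\ \frac{c\,d\ld_n}{\abs{w_1w_2}^2(\log\abs{w_1w_2})^2}.
\]
With $x_i=-\log\abs{w_i}$, the integral of the right side over a small polydisc is a positive multiple of
\[
\int_R^\infty\!\!\int_R^\infty\frac{dx_1\,dx_2}{(x_1+x_2)^2}=\infty .
\]
So for smooth $\vp$, every $F$ satisfying \eqref{poincare} vanishes at the point $f(q)\in Y$.

Now let $\theta$ be a locally integrable measure on $Y$. Since $X$ is Stein, it has a smooth psh exhaustion $\vp$ growing so fast that $\int_Ye^{-\vp}d\theta<\infty$. The function $u=1$ then has finite norm with respect to $\theta$, but has no extension satisfying \eqref{poincare}.
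\end{proof}

\end{document}
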